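\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\newtheorem{rem}[them]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\Pi_M}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\leqc}{\preceq_C}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}

\title[The monotone martingale coupling]{On the monotone martingale
coupling: a short proof of the Beiglb\"ock--Juillet theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
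The martingale transport problem asks for the least value of $\E[c(X,Y)]$
when the laws of $X$ and $Y$ are prescribed and $\E[Y|X]=X$. Beiglb\"ock and
Juillet showed that two laws on $\R$ in convex order admit exactly one
monotone martingale coupling, that it is canonical for the convex order, and
that it is the only optimizer for a natural class of costs.

We derive these statements, in full generality, from two short arguments. An
exchange of mass between three randomly sampled points shows that optimal
couplings are monotone. The maximum principle for convex functions on an
interval shows that monotone couplings are canonical. The proof needs no
construction of shadows, no general variational principle, no transport
duality and no Skorokhod embedding.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
Let $\mu,\nu$ be probability measures on $\R$ with finite first moments, and
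let $\Pi(\mu,\nu)$ be the set of their couplings, also called transport plans.
We write $(\pi_x)_{x\in\R}$ for a Borel disintegration of
$\pi\in\Pi(\mu,\nu)$ with respect to $\mu$. The plan $\pi$ belongs to the set
$\M(\mu,\nu)$ of \emph{martingale transport plans} if $\pi_x$ has mean $x$ for
$\mu$-almost every $x$.

Following \cite{BJ16}, a Borel cost function $c:\R^2\to\R$ satisfies the
\emph{sufficient integrability condition} if $c(x,y)\geq a(x)+b(y)$ for some
$a\in L^1(\mu)$ and $b\in L^1(\nu)$. Every plan then has a cost in
$\oc{-\infty,+\infty}$, and a martingale plan is \emph{optimal} if it attains
\[
C_M(\mu,\nu)=\inf\Bigl\{\int c\,\dd\pi:\pi\in\M(\mu,\nu)\Bigr\}.
\]

For finite measures $\theta,\eta$ with finite first moments, the \emph{convex
order} $\theta\leqc\eta$ means that $\int\varphi\,\dd\theta\leq
\int\varphi\,\dd\eta$ for all convex $\varphi:\R\to\R$. It forces equal masses
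and equal first moments. We assume throughout that $\mu\leqc\nu$. By
Strassen's theorem \cite{St65}, this guarantees that $\M(\mu,\nu)$ is nonempty;
a proof is included in Appendix~\ref{app}.

\subsection{The monotone martingale coupling, main results}
Among classical transport plans on $\R$, the quantile coupling can be
recognized by the shape of its support, by an order property, or by optimality.
Beiglb\"ock and Juillet \cite{BJ16} discovered a martingale plan with three
analogous descriptions. The first rests on their following notion.

\begin{defi}
A plan $\pi\in\M(\mu,\nu)$ is \emph{(left-)monotone} if it is concentrated on
a Borel set $\Gamma\subseteq\R^2$, called a \emph{monotonicity set}, which
contains no three points $(x,y^-)$, $(x,y^+)$, $(x',y')$ with
\begin{equation}\label{bad}
x<x'\qquad\text{and}\qquad y^-<y'<y^+.
\end{equation}
\end{defi}

For the second description, let $t\in\R$ and $\pi\in\M(\mu,\nu)$, and put
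\[
\mu_t=\mu|_{\oc{-\infty,t}},\qquad
\nu^\pi_t(A)=\pi(\oc{-\infty,t}\times A),\qquad
F_t=\{\eta:\mu_t\leqc\eta\text{ and }\eta\leq\nu\}.
\]
Jensen's inequality gives $\nu_t^\pi\in F_t$. A least element of
$(F_t,\leqc)$ is called the \emph{shadow} of $\mu_t$ in $\nu$. We do not assume
that it exists; this will be part of the conclusion.

The third description concerns costs with the property that
\begin{equation}\label{SM}
y\mapsto c(x,y)-c(x',y)\quad\text{is strictly convex whenever }x<x'.
\end{equation}
This is a form of the martingale Spence--Mirrlees condition of
\cite{HT16,BHT17}. It covers the costs $c(x,y)=h(y-x)$ of \cite{BJ16}, where
$h$ is differentiable and $h'$ is strictly convex. Indeed, $h'$ is then
continuous and
\[
c(x,y)-c(x',y)=\int_x^{x'}h'(y-s)\,\dd s .
\]

\begin{them}[Beiglb\"ock--Juillet]\label{main}
Let $\mu\leqc\nu$ be probability measures. There is exactly one monotone plan
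$\pi_\lc$ in $\M(\mu,\nu)$. For $\pi\in\M(\mu,\nu)$, statements
\textup{(i)--(iii)} are equivalent.
\begin{enumerate}
\item[(i)] $\pi$ is monotone.
\item[(ii)] For every $t\in\R$, the measure $\nu_t^\pi$ is the shadow of
$\mu_t$ in $\nu$.
\item[(iii)] For every $t\in\R$ and $\pi'\in\M(\mu,\nu)$, one has
$\nu_t^\pi\leqc\nu_t^{\pi'}$.
\end{enumerate}
Let moreover $c$ be a continuous cost satisfying \eqref{SM} and the sufficient
integrability condition, with $C_M(\mu,\nu)<\infty$. Then \textup{(i)--(iii)}
are also equivalent to
\begin{enumerate}
\item[(iv)] $\pi$ is optimal for $c$.
\end{enumerate}
\end{them}

Theorem~\ref{main} contains Theorems 1.5, 1.7, 1.8 and 1.9 of \cite{BJ16}.
Property (ii) is the definition of the \emph{left-curtain coupling} in
\cite[Theorem 4.18]{BJ16}. The marginals may have atoms and unbounded support.
We also recover the martingale analogue of Brenier's theorem
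\cite[Corollary 1.6]{BJ16}.

\begin{cor}\label{graphs}
If $\mu$ has no atoms, then $\pi_\lc$ is concentrated on the graphs of two
Borel functions $T_1,T_2:S\to\R$, where $S\subseteq\R$ is a Borel set. They
satisfy $T_1(x)\leq x\leq T_2(x)$ on $S$ and, for $x<x'$ in $S$,
\[
T_2(x)\leq T_2(x')\qquad\text{and}\qquad T_1(x')\notin\oo{T_1(x),T_2(x)}.
\]
\end{cor}

\subsection{Summary of earlier proofs}
The proof in \cite{BJ16} has three main parts. Shadows are constructed and
shown to be associative, which defines $\pi_\lc$. A variational lemma, deduced
from a duality theorem of Kellerer or from a longer direct argument, shows that
optimizers are monotone. Finally, a case analysis identifies any monotone plan
with $\pi_\lc$.

Each part has since been revisited. Beiglb\"ock, Hobson and Norgilas
\cite{BHN22} express the potential of a shadow through a convex hull, which
shortens the proofs of existence and associativity. Hobson and Norgilas
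\cite{HN22} build on this to construct $\pi_\lc$ explicitly, extending work of
Henry-Labord\`ere and Touzi \cite{HT16}. Zaev \cite{Za15} obtains the
variational lemma quickly from martingale transport duality, when that duality
holds. Griessler \cite{Gr16} deduces uniqueness from the construction of
$\pi_\lc$ and a strengthened converse of the variational lemma.

Closest to our outline is the proof of Beiglb\"ock, Henry-Labord\`ere and
Touzi \cite{BHT17}. They obtain a monotone plan by applying the variational
lemma to an optimizer. For uniqueness they represent monotone plans by Brownian
motion stopped at a barrier and use an argument of Loynes. This is carried out
for atomless $\mu$ and does not address (ii) or (iii). In \cite{BJ21},
Beiglb\"ock and Juillet treat general marginals in a lifted setting, using both
barriers and the theory of shadows. Br\"uckerhoff and Huesmann \cite{BH21} show
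by potential theory that barrier solutions of the Skorokhod embedding problem
are characterized by a shadow property. Their theorem is the nearest relative
we know of Proposition~\ref{shadow} below.

\subsection{An exchange argument and a maximum principle}
We prove just two implications, (iv)$\Rightarrow$(i) and
(i)$\Rightarrow$(ii). The rest follows because optimizers exist and at most one
plan can satisfy (iii).

For (iv)$\Rightarrow$(i), we use the three-point exchange of
\cite[Theorem 6.1]{BJ16}. For finitely supported marginals it can be applied
directly, as in \cite{BS19}. In general one needs a measure on the
configurations \eqref{bad} whose projections are dominated by $\pi$, and
Kellerer's theorem serves to produce one. We write such a measure down, by
sampling two points from the same conditional law $\pi_x$ and a third
independently from $\pi$. This is a conditional version of the product measure
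in the classical proof of cyclical monotonicity \cite{GM96}.

For (i)$\Rightarrow$(ii), we compare $\nu_t^\pi$ directly with an arbitrary
$\eta\in F_t$. The difference of their potential functions is nonpositive on
the support of $\nu-\nu_t^\pi$ and convex on the complementary intervals, so it
is nonpositive everywhere. This is the classical domination argument of
potential theory. Here it takes the place of the construction of shadows, of
their associativity, and of the separate proof of uniqueness.

Our contribution is this shorter route; the statements are known. It gives no
formula for $\pi_\lc$, and it does not reprove the auxiliary results of
\cite{BJ16} that it avoids, such as the variational lemma for arbitrary costs.

\subsection{Organization of the paper}
Section~\ref{sec:basic} recalls standard facts, with proofs.
Sections~\ref{sec:exist} and~\ref{sec:unique} contain the two implications, and
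Section~\ref{sec:end} deduces Theorem~\ref{main} and Corollary~\ref{graphs}.

\section{Basic notions}\label{sec:basic}

\subsection{Potential functions and the convex order}
The \emph{potential function} of a finite measure $\theta$ with finite first
moment is the continuous function $u_\theta(k)=\int|y-k|\,\dd\theta(y)$.
Suppose that $\theta$ and $\eta$ have equal masses and equal first moments.
Then
\[
(u_\theta-u_\eta)(k)=2\int(y-k)^+\,\dd(\theta-\eta)(y)
=2\int(k-y)^+\,\dd(\theta-\eta)(y),
\]
so dominated convergence gives
\begin{equation}\label{infty}
(u_\theta-u_\eta)(k)\to0\qquad\text{as }k\to\pm\infty.
\end{equation}
Furthermore,
\begin{equation}\label{order}
\theta\leqc\eta\quad\Longleftrightarrow\quad u_\theta\leq u_\eta .
\end{equation}
Indeed, a convex function is an increasing limit of maxima of finitely many
affine functions, and each such maximum is an affine function plus a
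nonnegative combination of functions $|\cdot-k|$. Since $u_\theta''=2\theta$ in
the sense of distributions, the convex order is antisymmetric.

\subsection{Existence of optimizers}
For bounded continuous $\rho:\R\to\R$, set
\[
L_\rho(\pi)=\int\rho(x)(y-x)\,\dd\pi(x,y).
\]
A plan $\pi\in\Pi(\mu,\nu)$ is a martingale plan exactly when $L_\rho(\pi)=0$
for all such $\rho$. The next lemma is the usual compactness argument; compare
\cite{BHP13}.

\begin{lem}\label{compact}
Every continuous cost satisfying the sufficient integrability condition admits
an optimal martingale transport plan.
\end{lem}

\begin{proof}
The set $\Pi(\mu,\nu)$ is tight and weakly closed, hence compact. The function
$c_n=\max(c,-2n)$ is continuous and bounded below, so
$\pi\mapsto\int c_n\,\dd\pi$ is lower semicontinuous. Also,
\[
0\leq c_n(x,y)-c(x,y)\leq(|a(x)|-n)^++(|b(y)|-n)^+ .
\]
The integral $\varepsilon_n$ of the right-hand side is the same for all
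$\pi\in\Pi(\mu,\nu)$ and tends to $0$. Therefore
$\int c\,\dd\pi=\sup_n(\int c_n\,\dd\pi-\varepsilon_n)$ is lower semicontinuous
on $\Pi(\mu,\nu)$. Applied to the costs $\pm\rho(x)(y-x)$, this shows that each
$L_\rho$ is continuous. Thus the nonempty set $\M(\mu,\nu)$ is compact, and the
infimum is attained.
\end{proof}

\section{Existence of a monotone plan: the exchange argument}\label{sec:exist}

Given a plan $\pi$, we write
\begin{equation}\label{T}
T_1(x)=\inf\spt\pi_x,\qquad T_2(x)=\sup\spt\pi_x .
\end{equation}
These functions take values in $[-\infty,+\infty]$. They are Borel, since
$T_1(x)<y$ means $\pi_x(\oo{-\infty,y})>0$ and $T_2(x)>y$ means
$\pi_x(\oo{y,+\infty})>0$.

\begin{pro}[Optimal plans are monotone]\label{exchange}
Let $c$ satisfy \eqref{SM} and the sufficient integrability condition. If
$\pi\in\M(\mu,\nu)$ is optimal and has finite cost, then $\pi$ is monotone.
\end{pro}

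\begin{proof}
Let $(X,Y^-,Y^+,X',Y')$ be a random vector with law
\[
\mu(\dd x)\,\pi_x(\dd y^-)\,\pi_x(\dd y^+)\,\pi(\dd x',\dd y').
\]
Each of the pairs $(X,Y^-)$, $(X,Y^+)$, $(X',Y')$ has law $\pi$. Consider the
event
\[
B=\{X<X',\ Y^-<Y'<Y^+\}.
\]

\emph{We first show that $\P(B)=0$.} On $B$, define $\lambda\in\oo{0,1}$ by
$Y'=\lambda Y^++(1-\lambda)Y^-$ and form the random measures
\begin{align*}
\alpha&=\lambda\delta_{(X,Y^+)}+(1-\lambda)\delta_{(X,Y^-)}+\delta_{(X',Y')},\\
\alpha'&=\lambda\delta_{(X',Y^+)}+(1-\lambda)\delta_{(X',Y^-)}+\delta_{(X,Y')}.
\end{align*}
They have the same marginals, and
$L_\rho(\alpha)=\rho(X)(Y'-X)+\rho(X')(Y'-X')=L_\rho(\alpha')$. With
$g=c(X,\cdot)-c(X',\cdot)$, condition \eqref{SM} gives
\begin{equation}\label{gain}
\int c\,\dd\alpha-\int c\,\dd\alpha'
=\lambda g(Y^+)+(1-\lambda)g(Y^-)-g(Y')>0 .
\end{equation}
Put $\omega=\E[\I_B\,\alpha]$ and $\omega'=\E[\I_B\,\alpha']$. The three atoms
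of $\alpha$ have weight at most one and sit at points of law $\pi$, so
$\omega\leq3\pi$. Hence
\[
\pi'=\pi+\tfrac13(\omega'-\omega)
\]
is a nonnegative measure. It has marginals $\mu,\nu$ and is annihilated by
every $L_\rho$, so $\pi'\in\M(\mu,\nu)$. The cost $c$ is $\omega$-integrable
because $\omega\leq3\pi$, and its negative part is $\omega'$-integrable because
$\omega'\leq3\pi'$. If $\P(B)$ were positive, integrating \eqref{gain} over $B$
would therefore give $\int c\,\dd\omega'<\int c\,\dd\omega$, and $\pi'$ would
be strictly cheaper than $\pi$.

\emph{We now exhibit a monotonicity set.} Since $\P(B)=0$, Fubini's theorem
yields a Borel set $S$ with $\mu(S)=1$ such that, for $x\in S$,
\[
\int\I_{\{x<x'\}}\,\pi_x(\oo{-\infty,y'})\,\pi_x(\oo{y',+\infty})\,
\dd\pi(x',y')=0 .
\]
The integrand is positive on the open, possibly empty, rectangle
$R_x=\oo{x,+\infty}\times\oo{T_1(x),T_2(x)}$. So $R_x$ is $\pi$-null and does
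not meet $\spt\pi$. The Borel set
\[
\Gamma=\{(x,y)\in\spt\pi:x\in S,\ T_1(x)\leq y\leq T_2(x)\}
\]
has full $\pi$-measure. Three of its points satisfying \eqref{bad} would give
$(x',y')\in R_x\cap\spt\pi$, which is impossible.
\end{proof}

\begin{cor}\label{exists}
The set $\M(\mu,\nu)$ contains a monotone plan.
\end{cor}

\begin{proof}
The continuous cost $c(x,y)=-\arctan(x)\sqrt{1+y^2}$ satisfies \eqref{SM} and
$|c(x,y)|\leq2(1+|y|)$. Apply Lemma~\ref{compact} and
Proposition~\ref{exchange}.
\end{proof}

\section{Uniqueness of the monotone plan: the maximum principle}
\label{sec:unique}

For $\Gamma\subseteq\R^2$ we write $\Gamma_x=\{y:(x,y)\in\Gamma\}$.

\begin{pro}[Monotone plans yield shadows]\label{shadow}
Let $\pi\in\M(\mu,\nu)$ be monotone and $t\in\R$. Then $\nu_t^\pi\leqc\eta$ for
every $\eta\in F_t$.
\end{pro}

\begin{proof}
Let $\Gamma$ be a monotonicity set of $\pi$, and put
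\[
\theta=\nu_t^\pi,\qquad K=\spt(\nu-\theta),\qquad D=u_\theta-u_\eta .
\]
Both $\theta$ and $\eta$ have the mass and the first moment of $\mu_t$. By
\eqref{order}, it suffices to prove $D\leq0$.

\emph{We first show that $D\leq0$ on $K$.} Let $k\in K$ and $x\leq t$. Suppose
that $\Gamma_x$ contains points $y^-<k<y^+$. Then
\[
\pi\bigl(\oo{t,+\infty}\times\oo{y^-,y^+}\bigr)
=(\nu-\theta)(\oo{y^-,y^+})>0,
\]
so this rectangle contains a point $(x',y')\in\Gamma$, and we obtain the
excluded configuration \eqref{bad}. Hence $y-k$ does not change sign on
$\Gamma_x$. For $\mu$-almost every $x\leq t$, the measure $\pi_x$ is
concentrated on $\Gamma_x$ and has mean $x$, so
\[
\int|y-k|\,\dd\pi_x(y)=\Bigl|\int(y-k)\,\dd\pi_x(y)\Bigr|=|x-k| .
\]
Integrating against $\mu_t$ and using $\mu_t\leqc\eta$, we get
$u_\theta(k)=u_{\mu_t}(k)\leq u_\eta(k)$.

\emph{We now show that $D\leq0$ on $\R$.} Otherwise, let $J$ be a connected
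component of the open set $\{D>0\}$. The interval $J$ does not meet $K$, so
$\theta|_J=\nu|_J\geq\eta|_J$. In the decomposition
\[
D(k)=\int_J|y-k|\,\dd(\theta-\eta)(y)
+\int_{\R\setminus J}|y-k|\,\dd(\theta-\eta)(y),
\]
the first term is therefore convex in $k$, and the second is affine for
$k\in J$. Thus $D$ is convex on $J$. It tends to $0$ at both ends of $J$, by
continuity at a finite end and by \eqref{infty} at an infinite one. Convexity
then forces $D\leq0$ on $J$, a contradiction.
\end{proof}

\section{Optimality and structure of the monotone plan}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{shadow} shows that (i) implies (ii), and (ii) implies (iii)
because $\nu_t^{\pi'}\in F_t$. If two plans $\pi,\pi'$ satisfy (iii), then
$\nu_t^\pi=\nu_t^{\pi'}$ for all $t$ by antisymmetry. The plans thus agree on
all sets $\oc{-\infty,t}\times A$ with $A$ Borel, and so they coincide. By
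Corollary~\ref{exists}, some plan $\pi_\lc$ satisfies (i). Consequently each of
(i), (ii), (iii) holds for $\pi_\lc$ and for no other plan.

For $c$ as in the theorem, an optimizer exists by Lemma~\ref{compact}, and
every optimizer is monotone by Proposition~\ref{exchange}. Hence $\pi_\lc$ is
optimal and is the only optimizer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graphs}]
Let $\Gamma$ be a monotonicity set of $\pi=\pi_\lc$, and let $N$ be the set of
those $x$ for which $\Gamma_x$ has at least three points. For $x\in N$, choose
$y^-,y,y^+\in\Gamma_x$ and rationals $p,q$ with $y^-<p<y<q<y^+$. If $x<x'$
received the same pair $(p,q)$, the outer points chosen for $x$ and the middle
point chosen for $x'$ would satisfy \eqref{bad}. So $N$ is countable, and
$\mu(N)=0$.

Let $S$ be the Borel set of all $x\notin N$ such that $\pi_x$ is concentrated
on $\Gamma_x$ and has mean $x$. Then $\mu(S)=1$. For $x\in S$, the functions
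\eqref{T} satisfy $\spt\pi_x=\{T_1(x),T_2(x)\}\subseteq\Gamma_x$ and
$T_1(x)\leq x\leq T_2(x)$. For $x<x'$ in $S$, monotonicity excludes both
$T_1(x')$ and $T_2(x')$ from $\oo{T_1(x),T_2(x)}$. Since
$T_2(x')\geq x'>T_1(x)$, it follows that $T_2(x')\geq T_2(x)$.
\end{proof}

\begin{rem}
In \cite[Corollary 1.6]{BJ16}, the inequality for $T_2$ is printed as strict.
The weak inequality, which is the form stated in \cite{BHT17,HN22}, cannot be
improved in general. If $\mu$ is uniform on $[-1,1]$ and
$\nu=\frac12(\delta_{-1}+\delta_1)$, then $T_2=1$ almost everywhere.
\end{rem}

\appendix
\section{Existence of a martingale transport plan}\label{app}

To keep the paper self-contained, we prove that $\mu\leqc\nu$ implies
$\M(\mu,\nu)\neq\varnothing$. The argument combines separation, as in
\cite{St65}, with the classical monotone rearrangement, and we claim no novelty
for it. It uses the compactness of $\Pi(\mu,\nu)$ and the continuity of the
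maps $L_\rho$. Both were obtained in the proof of Lemma~\ref{compact} without
assuming that a martingale plan exists.

Suppose that $\M(\mu,\nu)$ is empty. By compactness, there are
$\rho_1,\dots,\rho_n$ such that $L_{\rho_1},\dots,L_{\rho_n}$ have no common
zero in $\Pi(\mu,\nu)$. The image of $\Pi(\mu,\nu)$ under
$(L_{\rho_1},\dots,L_{\rho_n})$ is then a compact convex subset of
$\R^n\setminus\{0\}$. Separating it from $0$, we find a linear combination
$\rho$ of the $\rho_i$ with
\begin{equation}\label{sep}
L_\rho(\pi)<0\qquad\text{for all }\pi\in\Pi(\mu,\nu).
\end{equation}
As $\mu$ and $\nu$ have the same mean, we may add a constant to $\rho$ and
assume $\rho\geq0$.

Let $U$ be uniform on $\oo{0,1}$, and let $G$ and $H$ be the quantile functions
of $\nu$ and $\rho_\#\mu$. Put $Y=G(U)$. Given $U$, draw $X$ from the
conditional law of $\mu$ given $\rho=H(U)$. Then $X$ has law $\mu$, $Y$ has law
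$\nu$, and $\rho(X)=H(U)$ almost surely. For $s\geq0$, the event
$A_s=\{\rho(X)>s\}$ therefore agrees almost surely with $\{U>r\}$ for some
$r\in[0,1]$. If $0<r<1$, then with $k=G(r)$ we have
\[
\E[(Y-k)\I_{A_s}]=\E[(Y-k)^+]\geq\E[(X-k)^+]\geq\E[(X-k)\I_{A_s}].
\]
Thus $\E[(Y-X)\I_{A_s}]\geq0$. This also holds, with equality, if
$r\in\{0,1\}$. Integrating over $s\geq0$ gives $\E[\rho(X)(Y-X)]\geq0$, which
contradicts \eqref{sep}. \qed

\begin{thebibliography}{99}

\bibitem{BS19}
N.~B\"auerle and D.~Schmithals (2019).
Martingale optimal transport in the discrete case via simple linear programming
techniques. arXiv:1902.02503.

\bibitem{BHP13}
M.~Beiglb\"ock, P.~Henry-Labord\`ere and F.~Penkner (2013).
Model-independent bounds for option prices---a mass transport approach.
\emph{Finance Stoch.} \textbf{17}, 477--501.

\bibitem{BHT17}
M.~Beiglb\"ock, P.~Henry-Labord\`ere and N.~Touzi (2017).
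Monotone martingale transport plans and Skorokhod embedding.
\emph{Stochastic Process. Appl.} \textbf{127}. arXiv:1701.06779.

\bibitem{BHN22}
M.~Beiglb\"ock, D.~Hobson and D.~Norgilas (2022).
The potential of the shadow measure.
\emph{Electron. Commun. Probab.} \textbf{27}, article 16, 1--12.

\bibitem{BJ16}
M.~Beiglb\"ock and N.~Juillet (2016).
On a problem of optimal transport under marginal martingale constraints.
\emph{Ann. Probab.} \textbf{44}, 42--106.

\bibitem{BJ21}
M.~Beiglb\"ock and N.~Juillet (2021).
Shadow couplings.
\emph{Trans. Amer. Math. Soc.} \textbf{374}. arXiv:1609.03340.

\bibitem{BH21}
M.~Br\"uckerhoff and M.~Huesmann (2021).
Shadows and barriers. arXiv:2103.03620.

\bibitem{GM96}
W.~Gangbo and R.~J.~McCann (1996).
The geometry of optimal transportation.
\emph{Acta Math.} \textbf{177}, 113--161.

\bibitem{Gr16}
C.~Griessler (2016).
An extended footnote on finitely minimal martingale measures.
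arXiv:1606.03106.

\bibitem{HT16}
P.~Henry-Labord\`ere and N.~Touzi (2016).
An explicit martingale version of the one-dimensional Brenier theorem.
\emph{Finance Stoch.} \textbf{20}, 635--668.

\bibitem{HN22}
D.~Hobson and D.~Norgilas (2022).
A construction of the left-curtain coupling.
\emph{Electron. J. Probab.} \textbf{27}, 1--46.

\bibitem{St65}
V.~Strassen (1965).
The existence of probability measures with given marginals.
\emph{Ann. Math. Statist.} \textbf{36}, 423--439.

\bibitem{Za15}
D.~Zaev (2015).
On the Monge--Kantorovich problem with additional linear constraints.
\emph{Math. Notes} \textbf{98}, 725--741.

\end{thebibliography}

\end{document}
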